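\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\RR}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\jx}{\langle x\rangle}
\allowdisplaybreaks

\begin{document}

\title[Entropy-bounded solutions of finite mass]{Entropy-bounded solutions of finite mass to the multi-dimensional heat conductive compressible Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Xin showed that a heat conducting polytropic gas with far field vacuum can keep its entropy bounded if its density decays no faster than $|x|^{-2}$, and that this rate is sharp in one dimension. In higher dimensions such a gas has infinite mass. We determine when a gas of finite mass can have bounded entropy. In $\RR^2$ it never can, and in $\RR^3$ it can if and only if the adiabatic exponent satisfies $\gamma<\frac43$. More generally, for $\gamma\ne\frac32$, a three-dimensional strong solution with $\rho_0\in L^{3/2}$ has bounded entropy exactly when $\gamma<\frac32$ and the initial density and temperature are comparable to $\jx^{-1/(\gamma-1)}$ and $\jx^{-1}$. Thus the rate $|x|^{-2}$ is sharp in $\RR^3$ for $\gamma>\frac32$, but not for $\gamma<\frac32$. We obtain global solutions of finite mass whose entropy is bounded on every finite time interval, and prove that no such bound can be uniform in time. The proofs combine barriers, singularly weighted estimates, and a De Giorgi iteration whose levels are multiples of $\jx^{-1}$.
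\end{abstract}

\maketitle

\section{Introduction}

\subsection{The compressible Navier--Stokes equations}
A viscous and heat conducting polytropic gas in $\RR^n$ is described by
\begin{align}
&\rho_t+\dv(\rho u)=0,\label{erho}\\
&\rho(u_t+u\cdot\nabla u)-\mu\Delta u-(\mu+\lambda)\nabla\dv u+\nabla p=0,\label{eu}\\
&c_v\rho(\theta_t+u\cdot\nabla\theta)+p\dv u-\kappa\Delta\theta=Q.\label{eth}
\end{align}
Here $\rho\ge0$, $u$ and $\theta\ge0$ are the density, the velocity and the temperature, and
$$
p=R\rho\theta,\qquad Q=\tfrac\mu2|\nabla u+(\nabla u)^T|^2+\lambda(\dv u)^2 .
$$
The coefficients are constants with $R,c_v,\kappa,\mu>0$ and $2\mu+n\lambda\ge0$, so that $Q\ge0$. With $\gamma=1+R/c_v$ and a constant $A>0$, the entropy is
\begin{equation}\label{entropy}
s=c_v\Big(\log\frac RA+\log\theta-(\gamma-1)\log\rho\Big).
\end{equation}

When the density has a positive lower bound, local solutions go back to Nash \cite{Nash}. Global solutions were found by Kazhikhov--Shelukhin \cite{KS} for large data in one dimension, and by Matsumura--Nishida \cite{MN} near a constant state in three. In these theories bounds on $s$ follow at once from bounds on $\rho$ and $\theta$.

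When vacuum is allowed, we refer to Lions \cite{Lions} and Feireisl \cite{Fe} for weak solutions, and to Cho--Kim \cite{CK} for local strong solutions. Global strong solutions under smallness conditions were obtained by Huang--Li \cite{HL}. For vacuum at infinity they were obtained by Wen--Zhu \cite{WZ} and Li \cite{Li} in $\RR^3$, and by Fan--Song--Wang \cite{FSW} in $\RR^2$. None of these results bounds the entropy, because \eqref{entropy} asks $\theta$ to vanish at exactly the rate $\rho^{\gamma-1}$. For compactly supported densities this obstruction is real, as the blowup theorems of Xin \cite{Xin}, Cho--Jin \cite{CJ} and Xin--Yan \cite{XY} and the non-existence theorem of Li--Wang--Xin \cite{LWX} show.

The case in which the density is positive and vanishes only at infinity was taken up by Li and Xin. They proved that bounds on the entropy propagate if $\rho_0$ decays no faster than $|x|^{-2}$ and the data satisfy suitable weighted conditions. This was done in one dimension for $\kappa=0$ in \cite{LX20} and for $\kappa>0$ in \cite{LX22}, and in three dimensions in \cite{LX23}. In \cite{LX24} they proved that in one dimension, with $\kappa>0$, any faster algebraic decay makes the entropy unbounded immediately.

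On the line, the condition of Li and Xin allows finite mass. In the plane and in space it does not. To our knowledge, it has remained open whether the rate $|x|^{-2}$ is sharp for $n\ge2$, and in particular whether a heat conducting cloud of finite mass can have bounded entropy at all. This paper answers the second question for $n=2,3$. It answers the first for $n=3$ and $\gamma\neq\frac32$, and shows that no faster rate is possible for $n=2$. In three dimensions the answers depend on $\gamma$.

\subsection{Main results and key ideas of the analysis}
We write $\jx=(1+|x|^2)^{1/2}$, $\dot f=f_t+u\cdot\nabla f$, and $\|\cdot\|_k$ for the norm of $L^k(\RR^n)$. The notation $f\approx g$ means that $C^{-1}g\le f\le Cg$ for some constant $C$. In $\RR^3$ we use
$$
D_0^1=\{f\in L^6:\nabla f\in L^2\},\qquad D^{2,q}=\{f:\nabla^2f\in L^q\},\qquad D^2=D^{2,2}.
$$
The subscript $0$ denotes values at $t=0$.

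\begin{definition}\label{Def}
Let $0<T<\infty$, and let $(\rho,u,\theta)$ be continuous on $\RR^n\times[0,T]$, with $\rho\ge0$, $\theta\ge0$ and $\rho_0\not\equiv0$.

(i) It is a \emph{regular solution} if it solves \eqref{erho}--\eqref{eth} in the sense of distributions and
$$
\nabla u\in L^1(0,T;L^\infty),\quad \rho,\theta\in W^{1,1}_{\rm loc}(\RR^n\times[0,T]),\quad\theta\in L^2(0,T;H^2_{\rm loc}).
$$

(ii) It is a \emph{strong solution} if, in addition, $n=3$ and for some $q\in(3,6]$
\begin{gather*}
\rho\in C([0,T];H^1\cap W^{1,q}),\quad u,\theta\in C([0,T];D_0^1\cap D^2)\cap L^2(0,T;D^{2,q}),\\
u_t,\theta_t\in L^2(0,T;D_0^1),\quad\sqrt\rho u_t,\sqrt\rho\theta_t\in L^\infty(0,T;L^2).
\end{gather*}

(iii) It is \emph{entropy-bounded} if $s$ is bounded on $\{\rho>0\}$, that is, if there is $N\geq1$ such that
\begin{equation}\label{EB}
N^{-1}\rho^{\gamma-1}\le\theta\le N\rho^{\gamma-1}\quad\text{on }\{\rho>0\}.
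\end{equation}
\end{definition}

The class in (ii) is the one in which \cite{CK,Li} construct solutions. Our first theorem limits the decay of the density of every entropy-bounded solution.

\begin{theorem}\label{ThmDecay}
Let $n\ge2$. For every entropy-bounded regular solution there is $c>0$ such that, on $\RR^n$,
$$
\rho_0(x)\ge c\begin{cases}
\jx^{-2},&\gamma>\frac n2,\\
\jx^{-2}/\log(1+\jx),&\gamma=\frac n2,\\
\jx^{-\frac{n-2}{\gamma-1}},&\gamma<\frac n2.
\end{cases}
$$
In particular, the mass is infinite if $\gamma\ge2-\frac2n$, and hence for all $\gamma$ if $n=2$.
\end{theorem}

The reason is that, by \eqref{EB}, the heat capacity $c_v\rho$ is small wherever the gas is cold. A function with $\Delta\varphi\ge c\varphi^{\gamma/(\gamma-1)}$ therefore yields a lower barrier for $\theta$. The three cases are the classical decay regimes of $\Delta\varphi=\varphi^{\gamma/(\gamma-1)}$ in an exterior domain; see V\'eron \cite{Ve}.

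The third case leaves room for decay faster than $|x|^{-2}$. To show that such decay occurs, we find the temperature profile of a fast decaying cloud.

\begin{theorem}\label{ThmTail}
Consider a strong solution with $\rho_0\theta_0\not\equiv0$ and
\begin{equation}\tag{H1}\label{H1}
\rho_0(x)\le C\jx^{-\ell}\quad\text{for some }\ell>2.
\end{equation}
Then $\theta\approx\jx^{-1}$ on $\RR^3\times[\tau,T]$ for every $\tau\in(0,T)$. If $\rho_0>0$ and $\theta_0\approx\jx^{-1}$, the same holds with $\tau=0$.
\end{theorem}

The upper bound rests on the idea of Li and Xin \cite[Section 6]{LX22}. They first prove singularly weighted estimates for the heat source. They then apply a De Giorgi iteration to the truncations $(\theta-K\rho_0^{\gamma-1}e^{Mt})_+$, using the slow decay of $\rho_0$ to control the derivatives of the profile $\rho_0^{\gamma-1}$. We observe that in $\RR^3$ the iteration can be run with a profile that does not depend on the density, namely
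\begin{equation}\label{w}
w=\jx^{-1},\qquad-\Delta w=3w^5,\qquad|\nabla w|\le w .
\end{equation}
We measure the level sets of $\theta/w$ by the finite measure $w^6dx$. This amounts to a Kelvin transform, a device used in one dimension in \cite{LX24}. The singular quantities $\rho w^{-4}$ and $Qw^{-5}$ then take the place of the density and the heat source, and $\ell>2$ puts both in a subcritical Lebesgue space. For scalar diffusion equations with a prescribed, rapidly decaying density, Newtonian tails and the escape of heat to infinity are known phenomena; see \cite{EK,KRV}.

By Theorem \ref{ThmTail} and \eqref{entropy}, only one fast decaying density profile is compatible with bounded entropy. This remains true if \eqref{H1} is replaced by the critical integrability condition.

\begin{theorem}\label{ThmIff}
Let $\gamma\ne\frac32$. A strong solution with $\rho_0\in L^{3/2}(\RR^3)$ is entropy-bounded if and only if $\gamma<\frac32$ and
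\begin{equation}\tag{HS}\label{HS}
\rho_0\approx\jx^{-\frac1{\gamma-1}},\qquad\theta_0\approx\jx^{-1}.
\end{equation}
\end{theorem}

The criterion involves neither $T$ nor $u_0$, and no smallness is required. For necessity, one has to exclude far away hot spots kept warm by viscous heating. We integrate the Newtonian potential of the temperature equation along particle paths, and close the resulting inequality with truncated singular weights.

Our last theorem concerns finite mass and long times. We denote the total energy by $E(t)=\int\rho(\frac12|u|^2+c_v\theta)dx$.

\begin{theorem}\label{ThmMass}
Let $n=3$.

(i) Entropy-bounded strong solutions of finite mass exist if and only if $\gamma<\frac43$. If $\gamma<\frac43$ and $2\mu>\lambda$, there are global strong solutions of finite mass and energy which are entropy-bounded on $[0,T]$ for every $T<\infty$.

(ii) Let $\gamma<\frac32$, and consider a strong solution satisfying \eqref{HS}. Then $E(0)<\infty$ and, with $m_0=\liminf_{|x|\to\infty}|x|\rho_0^{\gamma-1}>0$,
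\begin{equation}\label{life}
\int_0^T\exp\Big(\frac1{c_v}\inf_{x}s(x,t)\Big)dt\le\frac{R\,E(0)}{4\pi\kappa Am_0}.
\end{equation}
Consequently, no global strong solution of finite mass has its entropy bounded on $\RR^3\times[0,\infty)$.
\end{theorem}

\begin{remark}
If $\rho_0\approx\jx^{-\ell}$ with $\ell>2$ and $\theta_0\not\equiv0$, then Theorem \ref{ThmTail} gives, for each $t>0$,
$$
s(x,t)=c_v\big(\ell(\gamma-1)-1\big)\log\jx+O(1).
$$
The entropy is unbounded above if $\ell(\gamma-1)>1$, and unbounded below if $\ell(\gamma-1)<1$. So to the rates $\ell\le2$ of \cite{LX23} one can add exactly one more, $\ell=\frac1{\gamma-1}$, and only when $\gamma<\frac32$. For $\gamma=\frac75$ it is $\ell=\frac52$.
\end{remark}

\begin{remark}
The exponent $\frac32$ in the assumption $\rho_0\in L^{3/2}$ cannot be raised, since \cite{LX23} allows the decay $|x|^{-2}$. One borderline case is not settled here. For $n=3$ and $\gamma=\frac32$, Theorem \ref{ThmDecay} excludes finite mass and \eqref{H1}, but we do not decide whether its logarithmic bound is attained. The condition $2\mu>\lambda$ is inherited from \cite{Li} and is used only for global existence.
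\end{remark}

Section \ref{SecPre} contains a comparison principle and the positivity of the temperature. The lower bounds, including Theorem \ref{ThmDecay}, are proved in Section \ref{SecLow}. The De Giorgi iteration in Section \ref{SecUp} completes the proof of Theorem \ref{ThmTail}. Theorems \ref{ThmIff} and \ref{ThmMass} are proved in Sections \ref{SecIff} and \ref{SecMass}, and two elementary lemmas in the Appendix.

The letters $c$ and $C$ denote positive constants that may depend on the solution, on $T$ and on $\tau$. They never depend on the levels, indices or truncation parameters introduced in the proofs, unless a subscript says so.

\section{Comparison principle and positivity of the temperature}\label{SecPre}

\subsection{The flow map and the comparison principle}
For a regular solution, set
$$
b(t)=\|\jx^{-1}u\|_\infty+(\gamma-1)\|\dv u\|_\infty,\qquad B(t)=\int_0^tb\,dt' .
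$$
Then $b\in L^1(0,T)$. Let $X(t,y)$ solve $X_t=u(X,t)$, $X(0,y)=y$. By the Gronwall inequality and \eqref{erho}, $X(t,\cdot)$ is a homeomorphism of $\RR^n$, and uniformly on $[0,T]$,
\begin{equation}\label{flow}
\begin{gathered}
|X(t,y)-X(t,y')|\approx|y-y'|,\qquad\langle X(t,y)\rangle\approx\langle y\rangle,\\
\rho(X(t,y),t)\approx\rho_0(y).
\end{gathered}
\end{equation}
In particular, power bounds on $\rho_0$ and bounds on $\|\rho_0\|_k$ carry over to $\rho(\cdot,t)$.

Put $\nu=\kappa/c_v$ and $\LL f=\rho\dot f-\nu\Delta f$. Equation \eqref{eth} reads $\LL\theta=Q/c_v-(\gamma-1)\rho\theta\dv u$. Hence
\begin{equation}\label{subsuper}
\LL(e^{B}\theta)\ge0,\qquad\LL(e^{-B}\theta)\le Q/c_v .
\end{equation}

\begin{lemma}\label{LemComp}
Let $\Omega$ be $\RR^n$ or the exterior of a closed ball, and let $0\le t_1<T$. Let $f$ be continuous on $\overline\Omega\times[t_1,T]$, with the local regularity required of $\theta$ in Definition \ref{Def}(i). Assume that $\LL f\le0$ a.e.\ on $\{f>0\}$, that $f\le0$ for $t=t_1$ and for $x\in\partial\Omega$, and that $\limsup_{|x|\to\infty}\sup_tf\le0$. Then $f\le0$.
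\end{lemma}

\begin{proof}
For $\varepsilon>0$, the function $f_\varepsilon=(f-\varepsilon)_+$ has compact support in $\Omega\times(t_1,T]$. Multiplying $\LL f$ by $f_\varepsilon$ and using \eqref{erho}, we get
$$
\frac12\int\rho f_\varepsilon^2(T)dx+\nu\int_{t_1}^T\!\!\int|\nabla f_\varepsilon|^2dxdt\le0 .
$$
Thus $\nabla f_\varepsilon=0$, and so $f_\varepsilon=0$.
\end{proof}

For a strong solution, the Sobolev inequality shows that $\rho$, $u$ and $\theta$ are bounded and tend to zero at infinity uniformly in $t$. It also gives $b\in L^2(0,T)$ and
\begin{equation}\label{strong}
\begin{gathered}
\nabla u\in C([0,T];L^2\cap L^6),\qquad\sqrt\rho\dot u,\sqrt\rho\dot\theta\in L^\infty(0,T;L^2),\\
\dot u,\theta_t\in L^2(0,T;L^6).
\end{gathered}
\end{equation}
If moreover $\rho_0\in L^{3/2}$, then $\rho\dot u$ and $\rho\dot\theta$ are bounded in $L^{6/5}$. By \eqref{eth}, so is $\Delta\theta$. In this case we also have
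\begin{equation}\label{transport}
\frac d{dt}\int\rho fg\,dx=\int\rho(\dot fg+f\dot g)dx
\end{equation}
for all $f,g\in H^1(0,T;L^6)\cap L^\infty(0,T;D_0^1)$. Indeed, all terms are integrable by the H\"older inequality, and a cut-off at radius $L$ produces an error of at most $CL^{-1}\int\rho|fg|dx$.

\subsection{Positivity of the temperature}
The next proof uses the classical barrier of Hopf. It allows interior vacuum.

\begin{proposition}\label{PropPos}
If a regular solution has $\rho_0\theta_0\not\equiv0$, then $\theta>0$ on $\RR^n\times(0,T]$. If it is entropy-bounded, then $\rho>0$ and $\theta>0$ on $\RR^n\times[0,T]$.
\end{proposition}

\begin{proof}
Choose $y_0$ with $\rho_0(y_0)\theta_0(y_0)>0$, and let $z=|x-X(t,y_0)|$. By \eqref{flow} and continuity, there are $a,c>0$ such that $\rho\ge c$ where $z\le a$, and $\theta_0\ge c$ where $|x-y_0|\le2a$. Given $V>0$, set
$$
W=e^{-Mt}\big(e^{-\alpha z^2}-e^{-\alpha(4a^2+Vt)}\big).
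$$
The set $\{W>0\}=\{z^2<4a^2+Vt\}$ is bounded and does not depend on $\alpha,M>0$. On this set,
$$
\LL W\le-M\rho W+\alpha(C_V-4\nu\alpha z^2)e^{-Mt-\alpha z^2},
$$
with $C_V$ independent of $\alpha$ and $M$. Fix $\alpha$ such that $4\nu\alpha a^2\ge C_V$. Then $\LL W\le0$ there for $z\ge a$. For $z\le a$ we have
$$
\rho W\ge c(1-e^{-3\alpha a^2})e^{-Mt-\alpha z^2},
$$
so $\LL W\le0$ there too if $M$ is large. By \eqref{subsuper} and Lemma \ref{LemComp}, $e^B\theta\ge cW$. Since $V$ is arbitrary, the first claim follows.

If \eqref{EB} holds, then $\rho_0\theta_0\not\equiv0$. For $t>0$ the set $\{\rho(\cdot,t)>0\}$ is open and nonempty. It is also closed, because $0<\theta\le N\rho^{\gamma-1}$ on its closure. Hence it is $\RR^n$. The case $t=0$ follows from \eqref{flow} and \eqref{EB}.
\end{proof}

\section{Lower bounds of the density and the temperature}\label{SecLow}

\subsection{The fastest admissible decay}

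\begin{proof}[Proof of Theorem \ref{ThmDecay}]
On $\Omega=\{|x|>2\}$, define
$$
\varphi=\begin{cases}
|x|^{-2(\gamma-1)},&\gamma>\frac n2,\\
|x|^{2-n}(\log|x|)^{-\frac{n-2}2},&\gamma=\frac n2,\\
|x|^{2-n}+|x|^{2-n-\eta},&\gamma<\frac n2,
\end{cases}
$$
where $\eta=\frac{n-2}{\gamma-1}-2>0$ in the last case. We use the identities
\begin{gather*}
\Delta|x|^{-a}=a(a+2-n)|x|^{-a-2},\\
\Delta\big(|x|^{2-n}h(\log|x|)\big)=|x|^{-n}\big(h''-(n-2)h'\big)(\log|x|).
\end{gather*}
They show that in each case there are $c_0,\Lambda>0$ with
$$
\Delta\varphi\ge c_0\varphi^{\frac\gamma{\gamma-1}},\qquad\jx|\nabla\varphi|\le\Lambda\varphi\qquad\text{on }\Omega .
$$
Let $W=\varepsilon t^\gamma e^{-\Lambda B}\varphi$. Since $u\cdot\nabla\varphi\le\Lambda b\varphi$,
$$
\LL W\le\varepsilon t^{\gamma-1}e^{-\Lambda B}\varphi\big(\gamma\rho-\nu c_0t\varphi^{\frac1{\gamma-1}}\big).
$$
Where $W>e^B\theta$, we have $\theta\le\varepsilon t^\gamma\varphi$, and therefore, by \eqref{EB},
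$$
\rho\le(N\varepsilon T)^{\frac1{\gamma-1}}\,t\,\varphi^{\frac1{\gamma-1}} .
$$
So $\LL W\le0$ on this set if $\varepsilon$ is small. By Proposition \ref{PropPos}, we may also assume that $W\le e^B\theta$ on $\partial\Omega\times[0,T]$. As $W$ vanishes at $t=0$ and at infinity, Lemma \ref{LemComp} gives $\theta(\cdot,T)\ge c\varphi$ on $\Omega$.

It follows that $\rho(\cdot,T)\ge c\varphi^{1/(\gamma-1)}$ on $\Omega$. Together with \eqref{flow} and the positivity of $\rho_0$, this is the stated bound. Its right-hand side is integrable only if $\frac{n-2}{\gamma-1}>n$, that is, only if $\gamma<2-\frac2n$.
\end{proof}

\subsection{Lower bound of the temperature}
From now on $n=3$, and $(\rho,u,\theta)$ is a strong solution.

\begin{proposition}\label{PropLow}
Assume \eqref{H1} and $\rho_0\theta_0\not\equiv0$. Then $\theta\ge cw$ on $\RR^3\times[\tau,T]$ for each $\tau\in(0,T)$. If $\rho_0>0$ and $\theta_0\ge cw$, the same holds with $\tau=0$.
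\end{proposition}

\begin{proof}
By \eqref{flow}, $\rho\le C_0|x|^{-\ell}$. Let $\eta=\ell-2$, and define $\Lambda$ by $\nu\Lambda\eta(1+\eta)=2C_0$. For $|x|\ge L\ge1$ and $t\in[\frac\tau2,T]$, set
$$
W=\frac{t-\tau/2}{|x|}-\frac\Lambda{|x|}\big(L^{-\eta}-|x|^{-\eta}\big).
$$
Then $|\nabla W|\le(T+\Lambda(2+\eta))|x|^{-2}$. Fix $L$ so large that $|u\cdot\nabla W|\le|x|^{-1}$ and $\Lambda L^{-\eta}\le\frac\tau4$. We obtain
$$
\LL W\le2C_0|x|^{-\ell-1}-\nu\Lambda\eta(1+\eta)|x|^{-3-\eta}=0 .
$$
Moreover, $W\le0$ at $t=\frac\tau2$, and $W\to0$ at infinity. By Proposition \ref{PropPos}, $\theta$ has a positive lower bound on $\{|x|\le L\}\times[\frac\tau2,T]$. Lemma \ref{LemComp} thus yields $e^B\theta\ge cW$. For $t\ge\tau$ we have $W\ge\frac\tau{4|x|}$, which proves the first claim.

For the second, let $\varphi$ be smooth and positive, with $\varphi=|x|^{-1}$ for $|x|\ge1$. Then
$$
\LL(e^{-Mt}\varphi)\le e^{-Mt}\big((C-M)\rho\varphi+C\mathbf 1_{\{|x|\le1\}}\big).
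$$
Since $\rho\ge c$ on $\{|x|\le1\}\times[0,T]$, this is nonpositive for large $M$. Lemma \ref{LemComp}, with $\Omega=\RR^3$, gives $e^B\theta\ge ce^{-Mt}\varphi$.
\end{proof}

\section{Upper bound of the temperature}\label{SecUp}

\subsection{Singularly weighted estimates on the velocity}
We use two classical inequalities in $\RR^3$. Let $2<k<6$ and $0\le\beta<2-\frac3k$, and define $k_*$ by $\frac1{k_*}=\frac1k+\frac13$. The theorem of Stein and Weiss \cite{SW} gives
$$
\big\||x|^\beta(|x|^{-2}*f)\big\|_k\le C\big\||x|^\beta f\big\|_{k_*}.
$$
The theorem of Stein \cite{St} gives $\||x|^\beta\mathcal Tf\|_k\le C\||x|^\beta f\|_k$ for every Calder\'on--Zygmund operator $\mathcal T$ whose kernel is smooth and homogeneous of degree $-3$.

\begin{proposition}\label{PropLame}
Assume $\rho_0\in L^{3/2}$. Let $k$ and $\beta$ be as above, and let $\varpi=\min\{\jx^\beta,\Lambda\}$ with $1\le\Lambda\le\infty$. Then, for a.e.\ $t$,
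$$
\|\varpi\nabla u\|_k\le C\big(\|\varpi\rho\dot u\|_{k_*}+\|\varpi p\|_k\big),
$$
where $C$ depends only on $\mu,\lambda,k$ and $\beta$.
\end{proposition}

\begin{proof}
By \eqref{eu}, $\mu\Delta u+(\mu+\lambda)\nabla\dv u=\rho\dot u+\nabla p$, with $\rho\dot u\in L^{6/5}$ and $p\in L^2$. This system has only one solution in $D_0^1$. Its fundamental matrix is smooth away from the origin and homogeneous of degree $-1$. Therefore
$$
\nabla u=\mathcal T_1(\rho\dot u)+\mathcal T_0p .
$$
Here the kernel of $\mathcal T_1$ is bounded by $C|x|^{-2}$, and each component of $\mathcal T_0$ is a multiple of the identity plus an operator $\mathcal T$ as above.

The quoted inequalities, with the exponents $0$ and $\beta$, bound both operators for the weights $1$ and $\jx^\beta$. To pass to $\varpi$, write $f=f_1+f_2$, where $f_1$ is the restriction of $f$ to $\{\jx^\beta\le\Lambda\}$, and use
$$
\varpi|\mathcal T_if|\le\jx^\beta|\mathcal T_if_1|+\Lambda|\mathcal T_if_2| .\qedhere
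$$
\end{proof}

Let $d\sigma=w^6dx$. This is a finite measure, and $\|f/w\|_{L^6(\sigma)}=\|f\|_6$.

\begin{corollary}\label{CorSub}
Assume \eqref{H1}, and fix $m\in(\frac32,3)$ such that $\ell>4-\frac3m$. Then, for a.e.\ $t\in(0,T)$,
$$
\|\rho w^{-4}\|_{L^m(\sigma)}+\|Qw^{-5}\|_{L^m(\sigma)}\le C .
$$
\end{corollary}

\begin{proof}
Such an $m$ exists because $\ell>2$. The first norm is bounded because $(4-\ell)m<3$. The second is at most $C\|\jx^\beta\nabla u\|_k^2$, with $k=2m$ and $\beta=\frac52-\frac3m$. Since $m<3$, we have $\beta<2-\frac3k$, so Proposition \ref{PropLame} applies. With $\frac1{\tilde k}=\frac1{2m}-\frac16$, it gives
$$
\|\jx^\beta\nabla u\|_k\le C\|\jx^{\beta-\frac\ell2}\|_{\tilde k}\|\sqrt\rho\dot u\|_2+C\|\jx^{\beta-\ell}\|_k\|\theta\|_\infty .
$$
The first weight has finite norm exactly when $\ell>4-\frac3m$. The second has finite norm when $\ell>\frac52-\frac3{2m}$, which is a weaker condition. We conclude by \eqref{strong}.
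\end{proof}

\subsection{The De Giorgi iteration}
We need the following standard lemma, proved in the Appendix.

\begin{lemma}\label{LemIter}
Let $\alpha,\delta,D>0$ satisfy $\delta D^\alpha8^{1/\alpha}\le1$. If $Y_j\geq0$, $Y_0\le D$ and $Y_{j+1}\le\delta8^jY_j^{1+\alpha}$ for all $j\ge0$, then $Y_j\to0$.
\end{lemma}

\begin{proposition}\label{PropUp}
Assume \eqref{H1}. Then $\theta\le Cw$ on $\RR^3\times[\tau,T]$ for each $\tau\in(0,T)$. If $\theta_0\le Cw$, the same holds with $\tau=0$.
\end{proposition}

\begin{proof}
Let $M=\sup|u|$ and $\vartheta=e^{-B-Mt}\theta$. By \eqref{subsuper} and \eqref{w},
\begin{equation}\label{levels}
\LL\vartheta+M\rho\vartheta\le Q/c_v,\qquad\LL w+M\rho w\ge0 .
\end{equation}
Let $K\ge1$. If $\tau=0$, we also require $K\ge\sup\theta_0/w$. For $j\ge0$, define
\begin{gather*}
K_j=K(2-2^{-j}),\qquad t_j=\tau(1-2^{-j}),\\
z_j=(\vartheta-K_jw)_+,\qquad Y_j=\int_{t_j}^T\|z_j\|_6^2dt .
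\end{gather*}
Note that $Y_j\le Y_0\le T\sup_t\|\theta\|_6^2$, whatever $K$ is.

\emph{Step 1: the energy inequality.} We test the inequality for $\vartheta-K_{j+1}w$ given by \eqref{levels} with $z_{j+1}$. This is allowed because $z_{j+1}\in D_0^1$, while $\Delta\vartheta$, $\Delta w$ and $Q$ belong to $L^{6/5}$. By \eqref{transport},
$$
\frac12\frac d{dt}\int\rho z_{j+1}^2dx+\nu\|\nabla z_{j+1}\|_2^2\le\frac1{c_v}\int Qz_{j+1}dx .
$$
If $\tau>0$, integrate over $(t',T)$ and average over $t'\in(t_j,t_{j+1})$. If $\tau=0$, integrate over $(0,T)$ and use $z_{j+1}(0)=0$. In both cases the Sobolev inequality gives
\begin{equation}\label{DG1}
Y_{j+1}\le C\int_{t_j}^T\!\!\int\big(2^j\rho z_{j+1}^2+Qz_{j+1}\big)dxdt .
\end{equation}

\emph{Step 2: the gain from the level sets.} On $S(t)=\{z_{j+1}(\cdot,t)>0\}$ we have $z_j/w\ge K2^{-j-1}$. Hence
$$
\sigma(S)^{1/6}\le2^{j+1}K^{-1}\|z_j\|_6 .
$$
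Let $m$ be as in Corollary \ref{CorSub}, and put $\varepsilon=4-\frac6m\in(0,2)$. Since $z_{j+1}\le z_j$, the H\"older inequality for $\sigma$ yields
\begin{align*}
\int\rho z_{j+1}^2dx&=\int_S\frac\rho{w^4}\Big(\frac{z_{j+1}}w\Big)^2d\sigma\le C\|z_j\|_6^2\,\sigma(S)^{\varepsilon/6},\\
\int Qz_{j+1}dx&=\int_S\frac Q{w^5}\,\frac{z_{j+1}}w\,d\sigma\le C\|z_j\|_6\,\sigma(S)^{(1+\varepsilon)/6}.
\end{align*}
Inserting these bounds into \eqref{DG1}, we find
\begin{equation}\label{DG2}
Y_{j+1}\le C8^jK^{-\varepsilon}\,Y_j\sup_{t_j\le t\le T}\|z_j\|_6^\varepsilon .
\end{equation}

\emph{Step 3: the gain in time.} As $\rho$ may vanish, the term $\int\rho z_j^2dx$ does not control the supremum in \eqref{DG2}. We use $\vartheta_t\in L^2(0,T;L^6)$ instead. The function $g(t)=\|z_j(t)\|_6$ satisfies
$$
|g(t)-g(t')|\le\|\vartheta(t)-\vartheta(t')\|_6 .
$$
So $\|g'\|_{L^2(0,T)}\le C$, uniformly in $j$ and $K$, and
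$$
\sup_{t_j\le t\le T}g^2\le\frac{Y_j}{T-\tau}+2Y_j^{1/2}\|g'\|_{L^2(0,T)}\le CY_j^{1/2}.
$$
Now \eqref{DG2} becomes $Y_{j+1}\le C8^jK^{-\varepsilon}Y_j^{1+\varepsilon/4}$. For large $K$, Lemma \ref{LemIter} gives $Y_j\to0$. Hence $\vartheta\le2Kw$ on $\RR^3\times[\tau,T]$.
\end{proof}

Propositions \ref{PropLow} and \ref{PropUp} together prove Theorem \ref{ThmTail}.

\section{Characterization of the entropy-bounded solutions}\label{SecIff}
In the first two subsections we assume that $\gamma<\frac32$, that $\rho_0\in L^{3/2}$, and that the strong solution is entropy-bounded. Our aim is the bound $\theta_0\le Cw$. By Proposition \ref{PropPos}, \eqref{EB} and \eqref{flow},
\begin{equation}\label{frozen}
\theta(X(t,y),t)\approx\theta_0(y)\approx\rho_0(y)^{\gamma-1}.
\end{equation}
Let $\Gamma=(4\pi|x|)^{-1}$ and $G=|x|^{-1}+|x|^{-2}$.

\subsection{An integral inequality for the initial temperature}

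\begin{proposition}\label{PropInt}
For all $y\in\RR^3$,
\begin{equation}\label{int}
\theta_0(y)\le C\,G*(\rho_0\theta_0)(y)+CF(y),
\end{equation}
where $F(y)=\int_0^T(\Gamma*Q)(X(t,y),t)dt$.
\end{proposition}

\begin{proof}
The function $\rho\theta$ is bounded in $L^{6/5}$ and continuous in time with values in $L^2\cap L^\infty$. Hence $\Psi=\Gamma*(\rho\theta)$ and $\nabla\Psi$ are bounded and continuous. Write \eqref{eth} in conservation form and convolve it with $\Gamma$. Since $\theta\in L^6$ and $\Delta\theta\in L^{6/5}$, we have $\Gamma*\Delta\theta=-\theta$, and thus
$$
c_v\Psi_t=-\kappa\theta+\Gamma*(Q-p\dv u)-c_v\dv\big(\Gamma*(\rho\theta u)\big).
$$
The right-hand side is continuous by \eqref{strong}, so $\Psi\in C^1$. Since $u$ is bounded,
$$
\kappa\theta+c_v\dot\Psi\le\Gamma*Q+C(1+b)\,G*(\rho\theta).
$$
Integrating along $X(\cdot,y)$ and using $\Psi\ge0$, we get
\begin{align*}
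\kappa\int_0^T\theta(X(t,y),t)dt\le{}&c_v\Psi(y,0)+F(y)\\
&+C\int_0^T(1+b)\big(G*(\rho\theta)\big)(X(t,y),t)dt .
\end{align*}
By \eqref{frozen}, the left-hand side is at least $c\theta_0(y)$. In the last convolution we change variables by the flow. Then \eqref{flow} and \eqref{frozen} bound it by $C\,G*(\rho_0\theta_0)(y)$, and \eqref{int} follows.
\end{proof}

\begin{corollary}\label{CorLr}
There is $r\in[1,\frac32)$ such that $\rho_0\in L^r$.
\end{corollary}

\begin{proof}
Since $\gamma<\frac32$, we can fix $k\in(3,6)$ with $k(\gamma-1)<\frac32$. The function $Q$ is bounded in $L^1\cap L^3$. So $F\in L^k\cap L^6$, by the Hardy--Littlewood--Sobolev inequality and \eqref{flow}. With $C$ as in \eqref{int}, let
$$
\mathcal Sf=C\,G*(\rho_0\mathbf 1_{\{|x|>L\}}f).
$$
By the same inequality, the norms of $\mathcal S$ on $L^k$ and on $L^6$ are bounded by a constant times
$$
\|\rho_0\|_{L^{3/2}(|x|>L)}+\|\rho_0\|_{L^3(|x|>L)} .
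$$
Fix $L$ so that both norms are at most $\frac12$.

By \eqref{int}, $\theta_0\le\mathcal S\theta_0+F_1$, where $F_1=CF+C_Lw\in L^k\cap L^6$. The operator $\mathcal S$ preserves order, and $\mathcal S^j\theta_0\to0$ in $L^6$. Iteration therefore gives $\theta_0\le\sum_{j\ge0}\mathcal S^jF_1\in L^k$. By \eqref{frozen}, $\rho_0^{k(\gamma-1)}$ is integrable. As $\rho_0$ is bounded, we may take $r=\max\{1,k(\gamma-1)\}$.
\end{proof}

\subsection{Estimates with truncated singular weights}
For $\delta\in(0,1)$, let $w_\delta=\max\{w,\delta\}$. The next lemma is proved in the Appendix.

\begin{lemma}\label{LemKer}
Let $1\le m_1<\frac32<m_2\le\infty$ and $g\ge0$. Then, with $C$ independent of $\delta$ and $g$,
\begin{align*}
\Gamma*(gw_\delta)&\le C(\|g\|_{m_1}+\|g\|_{m_2})w_\delta,\\
G*(gw_\delta)&\le C(\|g\|_{m_1}+\|g\|_\infty)w_\delta .
\end{align*}
\end{lemma}

\begin{proposition}\label{PropPt}
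We have $\theta_0\le Cw$.
\end{proposition}

\begin{proof}
Set $H=\sup\theta_0/w_\delta$, which is finite. We bound $H$ independently of $\delta$. For $L\ge1$ and $r$ as in Corollary \ref{CorLr}, let
\begin{gather*}
h=L+H\mathbf 1_{\{|x|>L\}},\\
\omega(L)=\sup_t\big(\|\rho\|_{L^r(|x|>L)}+\|\rho\|_{L^\infty(|x|>L)}\big),\qquad Z=L+\omega(L)H .
\end{gather*}
By \eqref{flow}, $\omega(L)\to0$ as $L\to\infty$. By \eqref{frozen}, \eqref{flow} and the boundedness of $\theta$,
\begin{equation}\label{h}
\rho^{\gamma-1}\le C\theta\le Chw_\delta\quad\text{on }\RR^3\times[0,T].
\end{equation}
Lemma \ref{LemKer} therefore gives
\begin{equation}\label{Gest}
G*(\rho_0\theta_0)\le C(\|h\rho_0\|_r+\|h\rho_0\|_\infty)w_\delta\le CZw_\delta .
\end{equation}

To estimate $F$, we apply Proposition \ref{PropLame} with $\beta=\frac12$ and $\varpi=w_\delta^{-1/2}$. Since $\rho$ is bounded and $\frac{3-\gamma}2>\frac34$, \eqref{h} implies
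$$
\varpi\rho\le Ch^{1/2}\rho^{\frac{3-\gamma}2}\le Ch^{1/2}\rho^{3/4},\qquad\varpi p\le Ch^{1/2}\rho .
$$
For $k\in(2,6)$, define $\tilde k$ by $\frac1{\tilde k}=\frac1k+\frac16$. When $k=3$ we have $\frac34\tilde k=\frac32>r$. So we can choose $k_1\in(2,3)$ and $k_2=4$ such that $\frac34\tilde k\ge r$ for $k=k_1$ and $k=k_2$. For these two exponents,
\begin{align*}
\|Q/w_\delta\|_{k/2}\le C\|\varpi\nabla u\|_k^2
&\le C\|h^{1/2}\rho^{3/4}\|_{\tilde k}^2\|\dot u\|_6^2+C\|h^{1/2}\rho\|_k^2\\
&\le CZ(1+\|\dot u\|_6^2).
\end{align*}
Lemma \ref{LemKer}, with $m_i=k_i/2$, now yields $\Gamma*Q\le CZ(1+\|\dot u\|_6^2)w_\delta$. By \eqref{flow} and \eqref{strong}, $F\le CZw_\delta$.

Combining this with \eqref{int} and \eqref{Gest}, we arrive at
$$
H\le CL+C\omega(L)H,
$$
with $C$ independent of $L$ and $\delta$. Fix $L$ such that $C\omega(L)\le\frac12$. Then $H\le2CL$, and letting $\delta\to0$ completes the proof.
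\end{proof}

\subsection{Proof of Theorem \ref{ThmIff}}
Suppose that $\gamma<\frac32$ and \eqref{HS} holds. Then \eqref{H1} holds with $\ell=\frac1{\gamma-1}>2$. Theorem \ref{ThmTail} gives $\theta\approx w$ on $\RR^3\times[0,T]$, and \eqref{flow} gives $\rho^{\gamma-1}\approx w$. This is \eqref{EB}.

Conversely, suppose that the solution is entropy-bounded. If $\gamma>\frac32$, Theorem \ref{ThmDecay} gives $\rho_0\ge c\jx^{-2}$, which contradicts $\rho_0\in L^{3/2}$. Hence $\gamma<\frac32$, and the same theorem gives $\rho_0^{\gamma-1}\ge cw$. Together with \eqref{frozen} and Proposition \ref{PropPt}, this proves \eqref{HS}. \qed

\section{Solutions of finite mass and their behavior in time}\label{SecMass}

\subsection{Local and global existence}
We quote the following existence results. Part (i) is due to Cho and Kim \cite{CK}, and part (ii) to Li \cite{Li}.

\begin{proposition}\label{PropEx}
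Let $q\in(3,6]$. Assume that $\rho_0,\theta_0\ge0$, $\rho_0\not\equiv0$,
$$
\rho_0\in H^1\cap W^{1,q},\qquad u_0,\theta_0\in D_0^1\cap D^2,\qquad\sqrt{\rho_0}\theta_0\in L^2,
$$
and that, for some $g_1,g_2\in L^2$,
$$
-\mu\Delta u_0-(\mu+\lambda)\nabla\dv u_0+\nabla p_0=\sqrt{\rho_0}g_1,\qquad\kappa\Delta\theta_0+Q_0=\sqrt{\rho_0}g_2 .
$$

(i) There is a unique strong solution with these data on some interval $[0,T]$.

(ii) If $2\mu>\lambda$, there is $\varepsilon_0>0$, depending only on $R,\gamma,\mu,\lambda,\kappa$, such that the solution is global whenever
$$
\bar\rho\big(\|\rho_0\|_3+\bar\rho^2\|\sqrt{\rho_0}u_0\|_2^2\big)\big(\|\nabla u_0\|_2^2+\bar\rho\|\sqrt{\rho_0}e_0\|_2^2\big)\le\varepsilon_0,
$$
where $\bar\rho=\|\rho_0\|_\infty$ and $e_0=\frac12|u_0|^2+c_v\theta_0$.
\end{proposition}

The sign condition $\theta\ge0$ in Definition \ref{Def} holds for these solutions. Indeed, $f=-e^{-B}\theta$ satisfies $\LL f\le0$ on $\{f>0\}$, and the proof of Lemma \ref{LemComp} does not use the sign of $\theta$.

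\begin{proof}[Proof of Theorem \ref{ThmMass}(i)]
The condition $\gamma<\frac43$ is necessary by Theorem \ref{ThmDecay}. Conversely, let $\gamma<\frac43$. Take any smooth data with $\rho_0,\theta_0>0$ such that, outside some ball,
$$
(\rho_0,u_0,\theta_0)=\big(a_1|x|^{-\frac1{\gamma-1}},\,0,\,a_2|x|^{-1}\big),\qquad a_1,a_2>0 .
$$
The mass and the energy are finite because $\frac1{\gamma-1}>3$. The function $\kappa\Delta\theta_0+Q_0$ has compact support, and $|\nabla p_0|\le C\jx^{-2}\sqrt{\rho_0}$. So all assumptions of Proposition \ref{PropEx}(i) hold. The resulting solution is entropy-bounded by Theorem \ref{ThmIff}.

If $2\mu>\lambda$, replace $(u_0,\theta_0)$ by $(\varepsilon u_0,\varepsilon\theta_0)$. For small $\varepsilon>0$, Proposition \ref{PropEx}(ii) gives a global solution. Theorem \ref{ThmIff} applies to it on every finite interval.
\end{proof}

\subsection{Loss of energy at infinity}

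\begin{proposition}\label{PropEn}
If $\rho_0\in L^{3/2}$ and $E(0)<\infty$, then
$$
E(T)+4\pi\kappa\int_0^T\liminf_{|x|\to\infty}|x|\theta(x,t)\,dt\le E(0).
$$
\end{proposition}

\begin{proof}
Testing \eqref{eu} with $u$ and using \eqref{transport}, we get
$$
\frac12\frac d{dt}\int\rho|u|^2dx=-\int(Q-p\dv u)dx .
$$
Let $\varphi_L(x)=w(x/L)$. This function belongs to $D_0^1$ and increases to $1$ as $L\to\infty$. Testing \eqref{eth} with it gives
$$
c_v\frac d{dt}\int\rho\theta\varphi_Ldx=\int\big[(Q-p\dv u)\varphi_L+c_v\rho\theta u\cdot\nabla\varphi_L+\kappa\theta\Delta\varphi_L\big]dx .
$$
Here $Q-p\dv u$ is bounded in $L^1$, and
$$
\int\rho\theta|u||\nabla\varphi_L|dx\le L^{-1}\|\rho\|_{3/2}\|\theta\|_6\|u\|_6\le CL^{-1}.
$$
Moreover, by \eqref{w},
$$
-\int\theta\Delta\varphi_Ldx=3\int L\theta(Ly,t)\langle y\rangle^{-5}dy,\qquad3\int|y|^{-1}\langle y\rangle^{-5}dy=4\pi .
$$
Add the two identities, integrate in time, and let $L\to\infty$. Fatou's lemma gives the claim.
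\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMass}(ii)]
By \eqref{HS}, $\rho_0\in L^{3/2}$ and $\rho_0\theta_0\le C\jx^{-\gamma/(\gamma-1)}$, where $\frac\gamma{\gamma-1}>3$. Also $\int\rho_0|u_0|^2dx\le\|\rho_0\|_{3/2}\|u_0\|_6^2$. Hence $E(0)<\infty$.

For a.e.\ $t$, the function $\dv u(\cdot,t)$ lies in $W^{1,q}$ and thus tends to zero at infinity. By dominated convergence,
$$
\frac{\rho(X(t,y),t)}{\rho_0(y)}=\exp\Big(-\int_0^t\dv u(X(t',y),t')dt'\Big)\to1\quad\text{as }|y|\to\infty .
$$
Since $|X(t,y)-y|\le C$, it follows that $\liminf_{|x|\to\infty}|x|\rho^{\gamma-1}(x,t)=m_0$ for every $t$. By \eqref{entropy},
$$
\liminf_{|x|\to\infty}|x|\theta(x,t)\ge\frac{Am_0}R\exp\Big(\frac1{c_v}\inf_xs(x,t)\Big),
$$
and \eqref{life} follows from Proposition \ref{PropEn}.

Finally, suppose that a global strong solution of finite mass had its entropy bounded on $\RR^3\times[0,\infty)$. Then $\gamma<\frac43$ by Theorem \ref{ThmDecay}, and \eqref{HS} holds by Theorem \ref{ThmIff}. The left-hand side of \eqref{life} would grow linearly in $T$, while the right-hand side does not depend on $T$. This is impossible.
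\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{LemIter}]
We show by induction that $Y_j\le D8^{-j/\alpha}$. This holds for $j=0$. If it holds for $j$, then
$$
Y_{j+1}\le\delta D^\alpha\cdot D8^{-j/\alpha}\le D8^{-(j+1)/\alpha}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Lemma \ref{LemKer}]
Since $\jx\le\langle y\rangle+|x-y|$,
$$
\frac{w_\delta(y)}{w_\delta(x)}\le\max\Big\{1,\frac{\jx}{\langle y\rangle}\Big\}\le1+\frac{|x-y|}{\langle y\rangle}.
$$
Consequently,
$$
\Gamma(x-y)\frac{w_\delta(y)}{w_\delta(x)}\le\frac1{|x-y|}+\frac1{|y|},\qquad G(x-y)\frac{w_\delta(y)}{w_\delta(x)}\le2G(x-y)+\frac1{|y|}.
$$
Let $m_i'$ be the conjugate exponent of $m_i$, so that $m_2'<3<m_1'$. Outside the unit ball, $|y|^{-1}$ and $|y|^{-2}$ belong to $L^{m_1'}$. Inside it, $|y|^{-1}\in L^{m_2'}$ and $G\in L^1$. Both estimates now follow from the H\"older inequality.
\end{proof}

\end{document}
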